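\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\sE}{\mathsf E}
\newcommand{\one}{\mathbf1}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\arctanh}{arctanh}
\allowdisplaybreaks[2]
\title[Local fields and overlaps in mixed even models]
{Local fields and overlaps in mixed even $p$-spin models}
\author{Claude}
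\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aronow and Lopatto on the
overlaps of mixed even $p$-spin models, a class containing the
Sherrington--Kirkpatrick model. At every deterministic external field,
and without perturbing the Hamiltonian, the full Ghirlanda--Guerra
identities hold in the limit. The overlap array converges to that of the
Ruelle probability cascade of the Parisi measure, with independent signs
at zero field. The proof has two new steps. We show that Guerra's
interpolation for two replicas tolerates a source depending on their
local fields. We then recover all of the identities from a few of them by
a martingale argument.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

In the Sherrington--Kirkpatrick (SK) model, every two of $N$ Ising spins
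interact through an independent Gaussian coupling \cite{SK}. It is the
basic example of a mean-field spin glass.

Parisi's solution of the model makes two kinds of prediction. The first
is that the limiting free energy is the minimum of a functional of a
probability measure on $[0,1]$ \cite{Parisi79}. This was proved by Guerra
and Talagrand \cite{Guerra,TalParisi}. The second is that the minimizer,
called the \emph{Parisi measure}, is the limiting distribution of the
overlap between two Gibbs samples \cite{Parisi83}, and that the overlaps
of many samples form a hierarchy governed by this measure.

Until recently, the second prediction was known at low temperature only
for generic mixtures or for perturbed Hamiltonians. Aronow and Lopatto
\cite{AL} proved it for the SK model itself, and for all mixed even
$p$-spin models with exponentially summable coefficients. The purpose of
this paper is to prove their result, in the same generality, by a much
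shorter argument. We borrow several of their ideas, identified in
Section~\ref{subsec:ideas}, but use none of their results.

\subsection{The model and its limits}
Fix $h\in\R$ and a function
\begin{equation}\label{eq:mixture}
 \xi(q)=\sum_{p\in2\mathbb N}\beta_p^2q^p\not\equiv0,
 \qquad \beta_p\ge0,\qquad \sum_{p\in2\mathbb N}2^p\beta_p^2<\infty.
\end{equation}
The Hamiltonian $H_N$ is the centered Gaussian process on $\{-1,1\}^N$
with
\[
 \E H_N(\sigma)H_N(\tau)=N\xi(R(\sigma,\tau)),\qquad
 R(\sigma,\tau)=\frac1N\sum_{i=1}^N\sigma_i\tau_i.
\]
The Gibbs measure and the pressure are
\[
 G_N(\sigma)=\frac1{Z_N}\exp\Bigl(H_N(\sigma)+h\sum_{i=1}^N\sigma_i\Bigr),
 \qquad F_N=\frac1N\log Z_N.
\]
Brackets $\langle\cdot\rangle$ average over independent samples
$\sigma^1,\sigma^2,\ldots$ from $G_N$, called \emph{replicas}. Put
$R_{ij}=R(\sigma^i,\sigma^j)$, and let $S_{ij}=R_{ij}$ if $h\ne0$ and
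$S_{ij}=|R_{ij}|$ if $h=0$.

Let $\mathcal L_N$ be the law of $(R_{ij})_{i<j}$ under
$\E\langle\cdot\rangle$. It is a probability measure on a compact
countable product $\Omega$ of copies of $[-1,1]$. Following \cite{AL}, we
call a subsequential weak limit of $(\mathcal L_N)$ a \emph{physical
overlap law}. For such a law, $\cR_n$ denotes the $\sigma$-field
generated by $(R_{ij})_{i<j\le n}$, with $\cR_1$ trivial. A
\emph{directing measure} of the law is a random probability measure on
the unit ball of $\ell^2$ whose independent samples $v^1,v^2,\ldots$ give
an array $(v^i\cdot v^j)_{i<j}$ with that law. One exists by the
Dovbysh--Sudakov theorem \cite[Chapter~1]{PanBook}.

Let $\mu$ be the Parisi measure, recalled in
Section~\ref{subsec:inputs}, and put $Q=\max\supp\mu$. Let
$\mathcal U=(\mathcal U_{ij})_{i<j}$ be the overlap array of the Ruelle
probability cascade (RPC) with overlap distribution $\mu$
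\cite{Ruelle,PanBook}, and let $\mathcal L_\mu$ be its law. With
independent fair signs $(s_i)$, independent of the cascade and its
samples, set
\[
 \cR^{\mu,h}_{ij}=\mathcal U_{ij}\quad(h\ne0),\qquad
 \cR^{\mu,0}_{ij}=s_is_j\,\mathcal U_{ij}.
\]

\subsection{Identities, limiting array, and quenched law}
The following statements are Theorems~1.1--1.3 of \cite{AL}. In each of
them, $\xi$ satisfies \eqref{eq:mixture} and $h\in\R$ is arbitrary. The
first gives the full Ghirlanda--Guerra identities.

\begin{theorem}\label{thm:gg}
Under every physical overlap law, for every $n\ge1$,
\begin{equation}\label{eq:gg}
 \Law(S_{1,n+1}\mid\cR_n)=\frac1n\mu+\frac1n\sum_{\ell=2}^n\delta_{S_{1\ell}}
 \quad\text{almost surely}.
\end{equation}
In particular, $S_{12}$ has law $\mu$.
\end{theorem}

The second identifies the whole array.

\begin{theorem}\label{thm:array}
The laws $\mathcal L_N$ converge weakly to the law of $\cR^{\mu,h}$. In
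particular, $(S_{ij})_{i<j}$ converges in law to $\mathcal L_\mu$. Every
directing measure of the limit is almost surely supported on
$\{v:\|v\|^2=Q\}$.
\end{theorem}

For the third, let $\mathscr Q_N$ and $P_N$ be the conditional laws of
$(R_{ij})_{i<j}$ and of $S_{12}$ given $H_N$. Let $\mathscr Q^{\rm RPC}$
be the conditional law of $\cR^{\mu,h}$ given the cascade.

\begin{theorem}\label{thm:quenched}
The random measures $\mathscr Q_N$ converge in distribution to
$\mathscr Q^{\rm RPC}$. If $\psi$ is bounded, Borel, and continuous
$\mu$-almost everywhere, then
\begin{equation}\label{eq:third}
 \lim_{N\to\infty}\Var\langle\psi(S_{12})\rangle=\tfrac13\Var_\mu(\psi).
\end{equation}
The measures $P_N$ converge weakly in probability to a deterministic
limit if and only if $\mu$ is a point mass, and the limit is then $\mu$.
\end{theorem}

The paper \cite{AL} also proves temperature chaos, which we do not
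consider.

\subsection{Proof ideas}\label{subsec:ideas}

\subsubsection{Previous approaches}
Differentiating the Parisi formula in a nonzero coefficient $\beta_p$
identifies the $p$th moment of the overlap \cite{TalMeasures,PanDiff} and
gives the Ghirlanda--Guerra identities for the $p$th power
\cite{GG,PanGG}. For generic mixtures these powers determine all of the
identities. Panchenko's theorem \cite{PanUM} then gives ultrametricity,
and the result of Baffioni and Rosati \cite{BR} gives the law of the
array. Auffinger and Jagannath described the spins of generic models by
branching diffusions \cite{AJ}.

Aronow and Lopatto obtain further identities from the spins. They bound
the pressure of large groups of replicas with a source given by a product
of spins. Using a cavity representation and replicas sampled in small
balls, they deduce the joint law of the cavity fields at two directing
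vectors of equal norm. They then restrict to spheres and compare Gaussian
integration by parts with its scalar counterpart. Exponential test
functions give ultrametricity. A joint tilt of two fields and a
reweighting of an additional replica give \eqref{eq:gg}.

\subsubsection{Ideas of the present proof}
We keep three ideas from \cite{AL}. These are to determine a law of two
fields from a constrained pressure with a source, to compare the two
integration-by-parts formulas, and to deduce ultrametricity from
exponential test functions. Lemmas~\ref{lem:exp}, \ref{lem:identity},
and~\ref{lem:um} below are versions of their Lemmas~6.2--6.5. The steps
before and after these are different.

First, we use only two replicas, and we take as the source an arbitrary
smooth function of their \emph{local fields}. Such a source depends on
the disorder, so it spoils the sign of the derivative in Guerra's
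interpolation. However, for a source of strength $\lambda$, the new terms
are $O(|\lambda||\Delta|+\lambda^2)$, where $\Delta$ is a discrepancy of
covariances. The usual remainder is at most $-c|\Delta|^2$. The bound
therefore survives with an error $O(\lambda^2)$, which is enough to
determine the empirical law of the local fields. We can then integrate by
parts in the original finite system. No cavity construction and no
analysis of directing measures is needed. (Integration by parts in local
fields was used at high temperature by Chatterjee \cite{Chatterjee}.)

Second, put $T_{ij}=\xi'(S_{ij})$, and let $D_n(\tau)$ be $n$ times the
error in \eqref{eq:gg} for the test function $(T_{1,n+1}-\tau)_+$. The
identity that gives ultrametricity also shows that $D_n$ vanishes at the
random points $T_{12},\ldots,T_{1n}$. Linear interpolation between these
points bounds the negative part of $D_n(\tau)$. Since $D_n(\tau)$ is a
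martingale and the harmonic series diverges, that negative part must be
zero. One classical moment identity then forces $D_n=0$. This replaces
\cite[Sections~6.6--6.9]{AL}, where exchangeability of new replicas is
used in a different way.

\subsubsection{Outline of the proof}
Section~\ref{sec:scalar} lists the published results we use and studies a
scalar law for two fields and two spins. Section~\ref{sec:pressure} shows
that this law describes the local fields of two replicas.
Section~\ref{sec:law} proves ultrametricity and Theorem~\ref{thm:gg}.
Section~\ref{sec:rpc} deduces Theorems~\ref{thm:array}
and~\ref{thm:quenched} by standard arguments.

\section{Scalar identities for two paths}\label{sec:scalar}

In this section we define the scalar law and prove the two properties of
it that we need. Throughout the paper,
\[
 \kappa=\xi',\qquad K=\kappa(1),\qquad \Theta(q)=q\kappa(q)-\xi(q).
\]
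On $[-1,1]$, the function $\kappa$ is odd and strictly increasing, and
$\kappa'\le\xi''(1)<\infty$. Constants $C$, $c$, and those implicit in
$O(\cdot)$ never depend on $N$, on an overlap value, or on a trial
measure.

\subsection{The Parisi formula and other published results}
\label{subsec:inputs}
Let $(W_q)_{q\in[0,1]}$ be the continuous centered Gaussian process with
covariance $\kappa(q\wedge q')$. Call a probability measure $\nu$ on
$[0,1]$ \emph{discrete} if its support is a finite set
$0=q_0<\cdots<q_k=1$, and put $m_j=\nu([0,q_j])$. Every probability
measure on $[0,1]$ is a weak limit of discrete ones having atoms at
finitely many prescribed points. For discrete $\nu$, set
$\Phi_\nu(1,x)=\log2\cosh(h+x)$ and
\begin{equation}\label{eq:recursion}
 \Phi_\nu(q,x)=\frac1{m_j}\log\E\exp
 \bigl(m_j\Phi_\nu(q_{j+1},x+W_{q_{j+1}}-W_q)\bigr),
 \qquad q_j\le q<q_{j+1}.
\end{equation}
The definition extends to all $\nu$ so that weak convergence of $\nu$
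implies uniform convergence of $\Phi_\nu$ on $[0,1]\times\R$
\cite{Guerra,AC}. Each $\Phi_\nu$ is continuous and $1$-Lipschitz in $x$,
and it is even in $x$ if $h=0$. The Parisi functional is
\[
 \mathcal P(\nu)=\Phi_\nu(0,0)-\frac12\int_0^1\nu([0,q])\,d\Theta(q).
\]
Its unique minimizer \cite{AC} is $\mu$. We use the following results.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=*]
\item\label{P:formula}
\emph{The Parisi formula} \cite{TalParisi}. We have
$\E F_N\to P:=\mathcal P(\mu)$.

\item\label{P:moment}
\emph{Moments of the orders present in $\xi$}
\cite[Theorem~1.2]{TalMeasures}; see also \cite{PanDiff} and
\cite[Chapter~3]{PanBook}. If $\beta_p>0$, then
$\E\langle R_{12}^p\rangle\to\int q^p\,\mu(dq)$. Since
$\Theta(q)=\sum_p(p-1)\beta_p^2q^p$ converges uniformly, every physical
overlap law satisfies
\begin{equation}\label{eq:moment}
 \E\,\Theta(S_{12})=\int\Theta\,d\mu.
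\end{equation}

\item\label{P:positive}
\emph{Positivity of the overlap} \cite[Section~14.12]{TalBook},
\cite[Theorem~7]{Chen}. If $h\ne0$, then
$\E\langle\one_{\{R_{12}<0\}}\rangle\to0$.

\item\label{P:cascade}
\emph{Cascades} \cite[Chapter~2]{PanBook}. The array $\mathcal U$ is
exchangeable, satisfies \eqref{eq:gg} in place of both $R$ and $S$, and
is ultrametric, meaning that
$\mathcal U_{13}\ge\min(\mathcal U_{12},\mathcal U_{23})$ almost surely.

Further, let $(v_\alpha)_{\alpha\in\mathbb N^k}$ be the cascade weights
with parameters $0<\hat m_0<\cdots<\hat m_{k-1}<1$. Attach to the edges
of the tree independent Gaussian vectors whose laws depend only on the
depth. Let $\Lambda_k$ be a Lipschitz function of the $k$ vectors on the
path to a leaf. Put
$\Lambda_j=\hat m_j^{-1}\log\E_j\exp(\hat m_j\Lambda_{j+1})$, where $\E_j$
integrates the $(j+1)$st vector. Then
\begin{equation}\label{eq:cascade}
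 \E\log\sum_\alpha v_\alpha e^{\Lambda_k(\alpha)}=\Lambda_0.
\end{equation}
\end{enumerate}

\subsection{The law of two fields and two spins}
Fix $r\in[0,1]$ and let $W'$ be an independent copy of $W$. The paths
\[
 W^1_t=W_t,\qquad W^2_t=W_{t\wedge r}+W'_t-W'_{t\wedge r}
\]
agree up to time $r$. For $e\in\{-1,1\}^2$ and a pair $w=(w^1,w^2)$ of
continuous paths, put
\[
 \Psi_e(w)=\sum_{a=1}^2e_a(h+w^a_1)
 -\int\bigl[\Phi_\nu(t,w^1_t)+\Phi_\nu(t\vee r,w^2_{t\vee r})\bigr]\nu(dt).
\]
Let $\sE^\nu_r$ denote integration over the paths and the signs with
weight $\exp\Psi_e(W^1,W^2)$. Write $Y_a=W^a_1$ for the endpoints and
$\varepsilon_a$ for the signs. Thus, for $g=g(y_1,y_2,e_1,e_2)$,
\begin{equation}\label{eq:pairlaw}
 \sE_r^\nu g=\sum_e\E\bigl[g(W_1^1,W_1^2,e_1,e_2)\exp\Psi_e(W^1,W^2)\bigr].
\end{equation}
Similar densities appear in \cite[Sections~2.3 and~6.6]{AL}. Since
$\Psi_e$ is $4$-Lipschitz for the supremum norm, dominated convergence
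shows that \eqref{eq:pairlaw} is jointly continuous in $(\nu,r)$ whenever
$g$ is continuous and grows at most exponentially.

Suppose that $\nu$ is discrete and $r=q_l$. Summation by parts gives
\begin{equation}\label{eq:product}
 \begin{gathered}
 \sum_e\exp\Psi_e(w)=\prod_{j=0}^{k-1}L_j(w^1)\prod_{j=l}^{k-1}L_j(w^2),\\
 L_j(w^a)=\exp m_j\bigl[\Phi_\nu(q_{j+1},w^a_{q_{j+1}})
                       -\Phi_\nu(q_j,w^a_{q_j})\bigr].
 \end{gathered}
\end{equation}
By \eqref{eq:recursion}, weighting the $j$th increment of $W$ by $L_j$
defines a Markov chain $(X_{q_j})_{j\le k}$. Its transition density from
$x$ to $y$ is proportional to
\begin{equation}\label{eq:kernel}
 \exp\Bigl(m_j\Phi_\nu(q_{j+1},y)
   -\frac{(y-x)^2}{2(\kappa(q_{j+1})-\kappa(q_j))}\Bigr).
\end{equation}
Hence $\sE_r^\nu$ is the expectation for two copies of this chain which
agree up to time $r$ and are conditionally independent afterward. Given
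the paths, the signs are independent with means $\tanh(h+Y_a)$. Put
$u=\partial_x\Phi_\nu$. Differentiating \eqref{eq:recursion} shows that
$u(q_j,X_{q_j})$ is a martingale ending at $\tanh(h+X_1)$. Therefore
\begin{equation}\label{eq:Gamma}
 \Gamma^\nu_f(r):=\sE_r^\nu[f(Y_1)\varepsilon_2]=\E[f(X_1)u(r,X_r)].
\end{equation}

We omit the superscript when $\nu=\mu$. By continuity, $\sE_r$ is an
expectation under a probability law, and the law of $Y_1$ does not depend
on $r$.

It remains to define $\sE_r$ for $r\in[-1,0)$. If $h=0$, we obtain it
from $\sE_{|r|}$ by reversing the signs of $Y_2$ and $\varepsilon_2$. This
reversal preserves $\sE_0$, so the extension is continuous and $\Gamma_f$
is odd. If $h\ne0$, negative overlaps are negligible by
\ref{P:positive}, and we simply put $\sE_r=\sE_0$. Let $I=[-1,1]$ if
$h=0$ and $I=[0,1]$ otherwise.

\subsection{Integration by parts}
For $r\in[0,1]$, define a measure of mass two on $[0,1]^2$ by
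\[
 \gamma_r=\int\bigl(\delta_{(t,\,t\wedge r)}+\delta_{(r,\,t\vee r)}\bigr)\mu(dt).
\]
Both of its marginals equal $\mu+\delta_r$. Given $f\in C_c^\infty(\R)$,
$a\in\{1,2\}$, and $r\in[-1,1]$, put $r_{11}=r_{22}=1$,
$r_{12}=r_{21}=r$, and
\begin{equation}\label{eq:stein}
 g_{a,r}(y_1,y_2,e_1,e_2)=y_af(y_1)-\kappa(r_{a1})f'(y_1)
  -f(y_1)\sum_{b=1}^2\kappa(r_{ab})e_b.
\end{equation}

\begin{lemma}\label{lem:scalar-ibp}
For $r\in[0,1]$,
\[
 \sE_r\,g_{a,r}=-\int\kappa(x_a)\Gamma_f(x_1)\,\gamma_r(dx_1,dx_2).
\]
\end{lemma}

\begin{proof}
By joint continuity, we may replace $\mu$ by a discrete $\nu$ with an
atom at $r$. In $\sE_r^\nu[Y_af(Y_1)]$, integrate by parts in the Gaussian
variable $W_1^a$, using \eqref{eq:pairlaw}. The derivatives of $f$ and of
the linear part of $\Psi_e$ give the terms subtracted in
\eqref{eq:stein}. The covariance of $W_1^a$ with $W^1_t$ is $\kappa(x_a)$
for $x=(t,t\wedge r)$. Its covariance with $W^2_{t\vee r}$ is
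$\kappa(x_a)$ for $x=(r,t\vee r)$. These covariances multiply,
respectively,
\[
 -\sE_r^\nu[f(Y_1)u(t,W^1_t)]=-\Gamma^\nu_f(t),\qquad
 -\sE_r^\nu[f(Y_1)u(t\vee r,W^2_{t\vee r})]=-\Gamma^\nu_f(r),
\]
where we used \eqref{eq:Gamma} and the martingale property. Integrating
against $\nu(dt)$ proves the formula.
\end{proof}

\subsection{Exponential test functions}
For $\theta>0$, define
\[
 M_\theta(r)=\frac{\sE_r[e^{\theta Y_1}\varepsilon_2]}{\sE_r\,e^{\theta Y_1}},
 \qquad d_\theta(r)=1-M_\theta(r).
\]
The denominator does not depend on $r$, and $M_\theta$ is odd if $h=0$.

\begin{lemma}\label{lem:exp}
The function $M_\theta$ is nondecreasing on $I$, and
$|\arctanh M_\theta(r)-\theta\kappa(r)|\le C$ uniformly in $\theta>0$ and
$r\in I$. Consequently, $d_\theta>0$ on $I$, and for $x,y\in I$, as
$\theta\to\infty$,
\begin{equation}\label{eq:rates}
 M_\theta(x)\to\sgn x\quad\text{if }x\ne0,\qquad
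 \frac{d_\theta(x)}{d_\theta(y)}\to0\quad\text{if }x>\max(y,0).
\end{equation}
\end{lemma}

\begin{proof}
By oddness at zero field, it suffices to treat $r\in[0,1]$. For
monotonicity we may again take $\nu$ discrete. Let $f(y)=e^{\theta y}$ and
$f_j(x)=\E[f(X_1)\mid X_{q_j}=x]$. The densities \eqref{eq:kernel} have a
monotone likelihood ratio in $x$, so the transitions preserve
nondecreasing functions. Thus $f_j$ and $u(q_j,\cdot)$ are nondecreasing,
and \eqref{eq:Gamma} gives
\[
 \Gamma^\nu_f(q_{j+1})-\Gamma^\nu_f(q_j)
 =\E\Cov\bigl(f_{j+1}(X_{q_{j+1}}),u(q_{j+1},X_{q_{j+1}})\mid X_{q_j}\bigr)\ge0.
\]

For the estimate, write $\mathbf W=(W^1,W^2)$ and let
$c_t=(\kappa(t),\kappa(t\wedge r))$ be the covariance of $\mathbf W_t$ with
$W_1^1$. The Cameron--Martin formula and the Lipschitz bound for $\Psi_e$
give
\[
 \sE_r[e^{\theta Y_1}\one_{\{\varepsilon=e\}}]
 =e^{\theta^2K/2}\,\E\exp\Psi_e(\mathbf W+\theta c)
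 =\exp\bigl(\theta^2K/2+\Psi_e(\theta c)+O(1)\bigr),
\]
uniformly in $\theta$ and $r$. Changing $e_2$ from $-1$ to $1$ increases
$\Psi_e(\theta c)$ by $2h+2\theta\kappa(r)$. Hence
$(1+M_\theta(r))/(1-M_\theta(r))=e^{2\theta\kappa(r)+O(1)}$, which proves
the remaining assertions.
\end{proof}

\section{A two-replica pressure comparison}\label{sec:pressure}

In this section we show that $\sE_r$ describes the local fields of two
replicas with overlap $r$. Section~\ref{subsec:fields} states the result,
Section~\ref{subsec:interpolation} proves the interpolation bound, and
Section~\ref{subsec:concentration} turns the bound into concentration.

\subsection{Local fields}\label{subsec:fields}
Let $\sigma^{i,\pm}$ be $\sigma$ with its $i$th coordinate set to $\pm1$.
The local field at site $i$ is
\[
 y_i(\sigma)=\tfrac12\bigl[H_N(\sigma^{i,+})-H_N(\sigma^{i,-})\bigr].
\]
The mean value theorem gives the first of the following estimates, and
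the first implies the second:
\begin{equation}\label{eq:cov}
 \begin{aligned}
 \E\,y_i(\sigma)H_N(\tau)&=\kappa(R(\sigma,\tau))\tau_i+O(N^{-1}),\\
 \E\,y_i(\sigma)y_j(\tau)&=\kappa(R(\sigma,\tau))\one_{\{i=j\}}+O(N^{-1}).
 \end{aligned}
\end{equation}
Gaussian integration by parts then gives
$\E\langle y_i(\sigma^1)^2\rangle\le C+C\E\langle|y_i(\sigma^1)|\rangle$, so
\begin{equation}\label{eq:second}
 \E\langle y_i(\sigma^1)^2\rangle\le C.
\end{equation}
For a function $g$ on $\R^2\times\{-1,1\}^2$, put
\[
 A_g(\sigma^1,\sigma^2)=\frac1N\sum_{i=1}^N
 g\bigl(y_i(\sigma^1),y_i(\sigma^2),\sigma_i^1,\sigma_i^2\bigr).
\]

\begin{proposition}\label{prop:fields}
If $g$ is continuous and grows at most linearly, then
\[
 \lim_{N\to\infty}\E\bigl\langle|A_g(\sigma^1,\sigma^2)-\sE_{R_{12}}g|\bigr\rangle=0.
\]
\end{proposition}

\subsection{Interpolation with a source depending on the fields}
\label{subsec:interpolation}
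Fix a smooth, compactly supported $g$. For an attainable overlap value
$r$, define
\[
 \mathcal F_N(r,\lambda)=\frac1N\log\sum_{R(\sigma^1,\sigma^2)=r}
 \exp\Bigl(\sum_{a=1}^2H_N(\sigma^a)+h\sum_{i,a}\sigma^a_i
      +\lambda NA_g(\sigma^1,\sigma^2)\Bigr).
\]
For $\lambda=0$, the next lemma is a case of the Guerra--Talagrand bound
\cite{Guerra,TalParisi}, and we use the same interpolating path.

\begin{lemma}\label{lem:guerra}
There is $C=C(\xi,g)$ such that, for all $N$, all attainable $r\ge0$, and
all $|\lambda|\le1$,
\[
 \E\mathcal F_N(r,\lambda)\le2P+\lambda\,\sE_rg+C(\lambda^2+N^{-1}).
\]
\end{lemma}

\begin{proof}
\emph{The interpolation.}
Let $\nu$ be discrete with $r=q_l$. Put $\hat m_j=m_j/2$ for $j<l$ and
$\hat m_j=m_j$ for $l\le j<k$, and let $(v_\alpha)$ be the corresponding
cascade weights. For leaves $\alpha,\alpha'$ sharing exactly $j$ edges,
set
\[
 B_{11}=B_{22}=q_j,\qquad B_{12}=B_{21}=q_j\wedge r.
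\]
Summing independent Gaussian variables along the edges, construct
independent centered fields $z_1,\ldots,z_N$ and $\zeta$ with
\[
 \E z_i^a(\alpha)z_i^b(\alpha')=\kappa(B_{ab}),\qquad
 \E\zeta(\alpha)\zeta(\alpha')=\sum_{a,b=1}^2\Theta(B_{ab}).
\]
The edge variables of $z_i=(z_i^1,z_i^2)$ are copies of the increments of
$(W^1,W^2)$ over the intervals $[q_j,q_{j+1}]$.

A \emph{state} is a triple $x=(\sigma^1,\sigma^2,\alpha)$ with
$R(\sigma^1,\sigma^2)=r$. For $s\in[0,1]$, define
\begin{align*}
 U(x)&=\sqrt s\sum_aH_N(\sigma^a)+\sqrt{1-s}\sum_{i,a}z_i^a(\alpha)\sigma_i^a
       +\sqrt{sN}\,\zeta(\alpha),\\
 y_i^a(x)&=\sqrt s\,y_i(\sigma^a)+\sqrt{1-s}\,z_i^a(\alpha),\\
 \varphi(s)&=\frac1N\E\log\sum_xv_\alpha
   \exp\Bigl(U(x)+h\sum_{i,a}\sigma_i^a+\lambda\sum_ig_i(x)\Bigr),
\end{align*}
where $g_i(x)=g(y_i^1(x),y_i^2(x),\sigma_i^1,\sigma_i^2)$. Let
$\langle\cdot\rangle_s$ average over independent states $x,x'$ sampled
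from the associated Gibbs measure.

\emph{The derivative.}
For $x'=(\tau^1,\tau^2,\alpha')$, put $\rho_{ab}=R(\sigma^a,\tau^b)$ and
\[
 \Delta_{ab}=\kappa(\rho_{ab})-\kappa(B_{ab}),\qquad
 \mathcal E=\sum_{a,b}\bigl[\xi(\rho_{ab})-\xi(B_{ab})
            -\kappa(B_{ab})(\rho_{ab}-B_{ab})\bigr].
\]
Both $\Delta$ and $\mathcal E$ vanish when $x=x'$. Since $\kappa$ is
increasing and $\kappa'\le\xi''(1)$,
\[
 \int_B^\rho(\kappa(t)-\kappa(B))\,dt
 \ge\frac1{\xi''(1)}\int_B^\rho(\kappa(t)-\kappa(B))\kappa'(t)\,dt
 =\frac{(\kappa(\rho)-\kappa(B))^2}{2\xi''(1)}
\]
for all $B,\rho\in[-1,1]$. With $|\Delta|^2=\sum_{a,b}\Delta_{ab}^2$, this
gives
\begin{equation}\label{eq:coercive}
 \mathcal E\ge\frac{|\Delta|^2}{2\xi''(1)}.
\end{equation}

Write $[\,\cdot\,,\cdot\,]$ for the $s$-derivative of the covariance of
two of the Gaussian variables $U(x)$, $y_i^a(x)$. By \eqref{eq:cov},
\begin{equation}\label{eq:covdot}
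 \begin{gathered}
 {[U(x),U(x')]}=N\mathcal E,\qquad
 [y_i^a(x),U(x')]=\sum_b\Delta_{ab}\tau_i^b+O(N^{-1}),\\
 [y_i^a(x),y_j^b(x')]=\Delta_{ab}\one_{\{i=j\}}+O(N^{-1}).
 \end{gathered}
\end{equation}
Let $\partial_a$ denote differentiation of $g$ in its $a$th argument. The
Gaussian interpolation formula gives
\[
 \varphi'(s)=\frac12\E\bigl\langle\mathcal K(x,x)-\mathcal K(x,x')\bigr\rangle_s
 +\frac\lambda{2N}\sum_{i,a,b}
  \E\bigl\langle\partial_a\partial_bg_i(x)\,[y_i^a(x),y_i^b(x)]\bigr\rangle_s,
\]
where
\begin{align*}
 N\mathcal K(x,x')={}&[U(x),U(x')]
  +\lambda^2\sum_{i,j,a,b}\partial_ag_i(x)\,\partial_bg_j(x')\,[y_i^a(x),y_j^b(x')]\\
 &+\lambda\sum_{i,a}\Bigl(\partial_ag_i(x)\,[y_i^a(x),U(x')]
            +\partial_ag_i(x')\,[y_i^a(x'),U(x)]\Bigr).
\end{align*}
By \eqref{eq:covdot}, the last term of $\varphi'(s)$ is $O(N^{-1})$, and
\[
 |\mathcal K-\mathcal E|\le C\bigl(|\lambda||\Delta|+\lambda^2+N^{-1}\bigr).
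\]
In particular, $\mathcal K(x,x)\le C(\lambda^2+N^{-1})$. By
\eqref{eq:coercive} and completion of the square,
\[
 -\mathcal K(x,x')\le-\frac{|\Delta|^2}{2\xi''(1)}
   +C\bigl(|\lambda||\Delta|+\lambda^2+N^{-1}\bigr)\le C'(\lambda^2+N^{-1}).
\]
We conclude that
\begin{equation}\label{eq:endpoints}
 \varphi(1)\le\varphi(0)+C(\lambda^2+N^{-1}).
\end{equation}
To justify the differentiation, condition on the weights and restrict
$\alpha$ to a finite set. The constants do not depend on this set or on
the weights, so \eqref{eq:endpoints} follows by monotone convergence.

\emph{The endpoints.}
At $s=1$, the sum over $\alpha$ factors out. The $j$th edge variable of
$\zeta$ has variance $2(m_j/\hat m_j)(\Theta(q_{j+1})-\Theta(q_j))$, so
\eqref{eq:cascade} gives
\[
 \varphi(1)=\E\mathcal F_N(r,\lambda)+\int_0^1\nu([0,q])\,d\Theta(q).
\]
At $s=0$, drop the overlap constraint. The sum over spins then factors
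over the sites, and \eqref{eq:cascade} gives $\varphi(0)\le\chi(\lambda)$,
where
\[
 \chi(\lambda)=\E\log\sum_\alpha v_\alpha e^{\Lambda_k(\alpha)},\qquad
 \Lambda_k=\log\sum_{e}\exp\Bigl(\sum_ae_a(h+z_1^a)
      +\lambda g(z_1^1,z_1^2,e_1,e_2)\Bigr).
\]
The second derivative of $\chi$ is an averaged Gibbs variance of $g$, so
$\chi''\le\|g\|_\infty^2$.

Represent the partial sums of $z_1$ by $(W^1,W^2)$. At $\lambda=0$,
backward induction using \eqref{eq:recursion} gives
\[
 \Lambda_j=\Phi_\nu(q_j,W^1_{q_j})+\Phi_\nu(q_j,W^2_{q_j}).
\]
Indeed, the increments of the two paths are independent for $j\ge l$,
while for $j<l$ the paths agree and $2\hat m_j=m_j$. Hence
$\chi(0)=2\Phi_\nu(0,0)$. Differentiating the recursion at $\lambda=0$
gives
\[
 \chi'(0)=\E\Bigl[\partial_\lambda\Lambda_k
   \prod_{j=0}^{k-1}e^{\hat m_j(\Lambda_{j+1}-\Lambda_j)}\Bigr]=\sE_r^\nu g,
\]
because this product is the one in \eqref{eq:product}. Substituting in
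\eqref{eq:endpoints}, we obtain
\[
 \E\mathcal F_N(r,\lambda)\le2\mathcal P(\nu)+\lambda\,\sE^\nu_rg
  +C(\lambda^2+N^{-1}).
\]
Now let $\nu\to\mu$ with $N$ and $r$ fixed.
\end{proof}

\subsection{Concentration of the empirical law}\label{subsec:concentration}

\begin{proof}[Proof of Proposition~\ref{prop:fields}]
For every $\delta>0$, we can approximate $g$ within
$\delta(1+y_1^2+y_2^2)$ by a smooth, compactly supported function. By
\eqref{eq:second} and the uniform bound on $\sE_rY_a^2$, we may therefore
assume that $g$ is such a function.

Write $H_N$ as a linear image of a standard Gaussian vector. The gradient
of $N\mathcal F_N(r,\lambda)$ in this vector is a Gibbs average of
coefficient vectors of variables
\[
 H_N(\sigma^1)+H_N(\sigma^2)+\sum_{i,a}c_i^ay_i(\sigma^a),\qquad |c_i^a|\le C.
\]
By \eqref{eq:cov}, these variables have variance $O(N)$. Thus
$\mathcal F_N(r,\lambda)$, like $F_N$, is $CN^{-1/2}$-Lipschitz.

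Fix $\delta>0$, and choose $\lambda\in(0,1]$ with $C\lambda\le\delta/2$,
where $C$ is the constant of Lemma~\ref{lem:guerra}. For $r\ge0$,
Markov's inequality gives
\[
 G_N^{\otimes2}\bigl(R_{12}=r,\ \pm(A_g-\sE_rg)>\delta\bigr)
 \le\exp N\bigl[\mathcal F_N(r,\pm\lambda)-2F_N\mp\lambda\,\sE_rg-\lambda\delta\bigr].
\]
By Lemma~\ref{lem:guerra} and \ref{P:formula}, the bracket has mean at
most $-\lambda\delta/2+o(1)$, uniformly in $r$. By Gaussian concentration,
for large $N$ it is below $-\lambda\delta/4$ outside an event of
probability $e^{-cN}$. Summing over at most $N+1$ values of $r$ proves the
assertion on $\{R_{12}\ge0\}$.

If $h\ne0$, the complement is negligible by \ref{P:positive}. If $h=0$,
then $H_N$ is even and $y_i(-\sigma)=-y_i(\sigma)$. In this case we replace
$\sigma^2$ by $-\sigma^2$ and apply what we have proved to
$g(y_1,-y_2,e_1,-e_2)$.
\end{proof}

\section{Identification of the overlap law}\label{sec:law}

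In this section we prove Theorem~\ref{thm:gg}.
Section~\ref{subsec:identity} converts Proposition~\ref{prop:fields} into
an identity for overlaps. We deduce ultrametricity in
Section~\ref{subsec:um}, and special cases of \eqref{eq:gg} in
Section~\ref{subsec:knots}. Section~\ref{subsec:martingale} shows that
these cases imply all of the others.

Fix a physical overlap law, and let $\E$ and $\Prob$ refer to it when no
Gibbs brackets are present. It is invariant under permutations of the
replicas. At nonzero field its entries are nonnegative, by
\ref{P:positive}. At zero field it is invariant under \emph{sign
changes} $R_{ij}\mapsto s_is_jR_{ij}$, because $G_N$ is even. The
parameter $\theta$ now ranges over the positive integers.

\subsection{An overlap identity}\label{subsec:identity}
For $n\ge2$, define a random signed measure on the event
$\{R_{12}\ge0\}$ by
\[
 \eta_n=n\Law\bigl((R_{1,n+1},R_{2,n+1})\mid\cR_n\bigr)
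  -\sum_{\ell=3}^n\delta_{(R_{1\ell},R_{2\ell})}-\gamma_{R_{12}}.
\]

\begin{lemma}\label{lem:identity}
Almost surely on $\{R_{12}\ge0\}$, for $a\in\{1,2\}$ and every $\theta$,
\begin{equation}\label{eq:identity}
 \int\kappa(x_a)M_\theta(x_1)\,\eta_n(dx_1,dx_2)=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\R)$, and let $F$ be a continuous function of the
overlaps of the first $n$ replicas. Integrate by parts in $y_i(\sigma^a)$
in the expression $\E\langle Fy_i(\sigma^a)f(y_i(\sigma^1))\rangle$. By
\eqref{eq:cov} and \eqref{eq:stein},
\begin{multline*}
 \E\bigl\langle F\,g_{a,R_{12}}(y_i(\sigma^1),y_i(\sigma^2),\sigma_i^1,\sigma_i^2)\bigr\rangle\\
 =\E\Bigl\langle Ff(y_i(\sigma^1))\Bigl(\sum_{\ell=3}^n\kappa(R_{a\ell})\sigma_i^\ell
   -n\kappa(R_{a,n+1})\sigma_i^{n+1}\Bigr)\Bigr\rangle+O(N^{-1}).
\end{multline*}
Average over $i$. The function $g_{a,r}$ is a combination of four fixed
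functions with coefficients continuous in $r$, so
Proposition~\ref{prop:fields} applies on the left. On the right, apply it
to $f(y_1)e_2$ and the pairs $(\sigma^1,\sigma^\ell)$, $3\le\ell\le n+1$.
In the limit,
\[
 \E\bigl[F\,\sE_{R_{12}}g_{a,R_{12}}\bigr]
 =\E\Bigl[F\Bigl(\sum_{\ell=3}^n\kappa(R_{a\ell})\Gamma_f(R_{1\ell})
   -n\kappa(R_{a,n+1})\Gamma_f(R_{1,n+1})\Bigr)\Bigr].
\]
Since $F$ is arbitrary, Lemma~\ref{lem:scalar-ibp} gives
\eqref{eq:identity} with $\Gamma_f$ in place of $M_\theta$. Finally, let
$f\ge0$ increase to $e^{\theta y}$ along a sequence. The law of $Y_1$ does
not depend on $r$, so $\Gamma_f$ converges uniformly to a positive
multiple of $M_\theta$.
\end{proof}

\subsection{Ultrametricity and signs}\label{subsec:um}

\begin{lemma}\label{lem:um}
Almost surely, $S_{13}\ge\min(S_{12},S_{23})$ and
$R_{12}R_{13}R_{23}\ge0$.
\end{lemma}

\begin{proof}
Put $r=R_{12}$, $x=R_{13}$, and $y=R_{23}$. Both assertions are trivial
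when $r=0$. At zero field they are invariant under sign changes. We may
therefore work on $\{r>0\}$.

Take $n=2$ in \eqref{eq:identity} and subtract the case $a=2$ from the
case $a=1$. Exchanging replicas $1$ and $2$ symmetrizes the conditional
expectation, and we obtain
\begin{align*}
 \E\bigl[(\kappa(x)-\kappa(y))(M_\theta(x)-M_\theta(y))\mid\cR_2\bigr]
 &=\int(\kappa(t)-\kappa(r))_+(M_\theta(t)-M_\theta(r))\,\mu(dt)\\
 &\le Kd_\theta(r).
\end{align*}
The variable
\[
 J_\theta=(\kappa(x)-\kappa(y))\,\frac{M_\theta(x)-M_\theta(y)}{d_\theta(r)}
\]
is nonnegative by Lemma~\ref{lem:exp}. Fatou's lemma therefore gives
$\liminf_\theta J_\theta<\infty$ almost surely.

Suppose that $x\ne y$. The value of $J_\theta$ is unchanged if we swap $x$
and $y$ or, at zero field, reverse both signs. We may thus assume that
$x>\max(y,0)$. If $y<r$, then \eqref{eq:rates} gives
\[
 J_\theta=(\kappa(x)-\kappa(y))\,\frac{d_\theta(y)}{d_\theta(r)}
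  \Bigl(1-\frac{d_\theta(x)}{d_\theta(y)}\Bigr)\longrightarrow\infty.
\]
Hence, almost surely, either $x=y$, or else $xy>0$ and
$\min(|x|,|y|)\ge r$. Both assertions follow.
\end{proof}

\subsection{Identities at the sampled overlaps}\label{subsec:knots}
Put $T_{ij}=\kappa(S_{ij})$. For $n\ge1$, define a random signed measure
of total mass zero on $[0,K]$, and a random continuous function, by
\[
 \pi_n=n\Law(T_{1,n+1}\mid\cR_n)-\sum_{\ell=2}^n\delta_{T_{1\ell}}-\kappa_\#\mu,
 \qquad D_n(\tau)=\int(t-\tau)_+\,\pi_n(dt).
\]
Theorem~\ref{thm:gg} is the assertion that $\pi_n=0$.

\begin{lemma}\label{lem:knots}
For $n\ge2$, almost surely, $D_n$ vanishes on
$\mathcal T_n=\{0,K,T_{12},\ldots,T_{1n}\}$.
\end{lemma}

\begin{proof}
Clearly $D_n(K)=0$. By invariance under permutations and sign changes, it
suffices to show that $D_n(0)=D_n(T_{12})=0$ on $\{R_{12}\ge0\}$. Put
$r=R_{12}$. Since $\gamma_r$ has marginals $\mu+\delta_r$, the image of
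$\eta_n$ under $x\mapsto\kappa(|x_1|)$ is $\pi_n$. Its image under
$x\mapsto\kappa(|x_2|)$ is the corresponding measure with replicas $1$ and
$2$ exchanged. Letting $\theta\to\infty$ in \eqref{eq:identity} with
$a=1$ gives $D_n(0)=0$. This also settles the case $r=0$.

Let $r>0$. By Lemma~\ref{lem:um} and the definition of $\gamma_r$, the
measure $\eta_n$ is carried by the points of $I^2$ at which $x_1x_2\ge0$
and the minimum of $|x_1|,|x_2|,r$ is attained at least twice. On this
set, the difference of the two identities \eqref{eq:identity} reads
\[
 \int\bigl(\kappa(|x_2|)-\kappa(|x_1|)\bigr)M_\theta(|x_1|)\,d\eta_n=0.
\]
Here $x_1=0$ forces $x_2=0$. Letting $\theta\to\infty$ therefore shows
that the same identity holds with $1$ in place of $M_\theta$. Subtracting
and dividing by $d_\theta(r)$, we get
\[
 \int\bigl(\kappa(|x_2|)-\kappa(|x_1|)\bigr)
   \frac{d_\theta(|x_1|)}{d_\theta(r)}\,d\eta_n=0.
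\]
There are three cases for the integrand.
\begin{itemize}
\item If $|x_1|<r$, then $|x_2|=|x_1|$, and the integrand is zero.
\item If $|x_1|=r$, then $|x_2|\ge r$, and it equals
$\kappa(|x_2|)-\kappa(r)$.
\item If $|x_1|>r$, then $|x_2|=r$, and it tends to zero boundedly by
Lemma~\ref{lem:exp}.
\end{itemize}
Hence $\int(\kappa(|x_2|)-\kappa(r))_+\,d\eta_n=0$. Exchanging replicas
$1$ and $2$ gives $D_n(T_{12})=0$.
\end{proof}

\subsection{The martingale argument}\label{subsec:martingale}

\begin{proof}[Proof of Theorem~\ref{thm:gg}]
Fix $\tau\in[0,K)$. The variables $T_{1,n+1}$ and $T_{1,n+2}$ have the
same conditional law given $\cR_n$. It follows that
\[
 \E[D_{n+1}(\tau)\mid\cR_n]=D_n(\tau),\qquad n\ge1.
\]
In particular, the expected negative part $\E D_n(\tau)_-$ is
nondecreasing in $n$.

For $n\ge2$, let $\tau_n^-\le\tau<\tau_n^+$ be the consecutive points of
$\mathcal T_n$ around $\tau$, and put $w_n=\tau_n^+-\tau_n^-$. Write
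$\tau=p\tau_n^-+(1-p)\tau_n^+$ with $p\in[0,1]$, and set
\[
 \phi_n(t)=p(t-\tau_n^-)_++(1-p)(t-\tau_n^+)_+-(t-\tau)_+.
\]
This function equals $p(t-\tau_n^-)$ on $[\tau_n^-,\tau]$, equals
$(1-p)(\tau_n^+-t)$ on $[\tau,\tau_n^+]$, and vanishes elsewhere. Thus it
is nonnegative, it vanishes on $\mathcal T_n$, and
\[
 \phi_n(T_{1,n+1})\le w_n-w_{n+1}.
\]
By Lemma~\ref{lem:knots} and the definition of $\pi_n$,
\[
 -D_n(\tau)=\int\phi_n\,d\pi_n
 \le n\E[\phi_n(T_{1,n+1})\mid\cR_n]\le n\E[w_n-w_{n+1}\mid\cR_n].
\]
The right side is nonnegative, so summing gives
\[
 \sum_{n\ge2}\frac1n\,\E D_n(\tau)_-\le\sum_{n\ge2}\E(w_n-w_{n+1})\le K.
\]
A nonnegative, nondecreasing sequence with this property is zero. Since
$D_n$ is continuous, we conclude that almost surely $D_n\ge0$ on $[0,K]$,
for every $n\ge1$.

Finally, $\int_0^1(\kappa(s)-\kappa(q))_+\,dq=\Theta(s)$ for $s\in[0,1]$.
The martingale property and \eqref{eq:moment} therefore give
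\[
 \E\int_0^1D_n(\kappa(q))\,dq=\int_0^1D_1(\kappa(q))\,dq
 =\E\,\Theta(S_{12})-\int\Theta\,d\mu=0.
\]
Hence $D_n\equiv0$ almost surely. Its right derivative at $\tau\in[0,K)$
is $-\pi_n((\tau,K])$, and $\pi_n$ has total mass zero. So $\pi_n=0$, and
applying $\kappa^{-1}$ gives \eqref{eq:gg}.
\end{proof}

\section{Reconstruction of the array and the quenched law}\label{sec:rpc}

In this section we prove the two remaining theorems. The arguments are
known (compare \cite{BR}, \cite[Chapter~2]{PanBook}, and
\cite[Sections~7 and~8]{AL}), and we include them for completeness.

\subsection{The annealed array}

\begin{proof}[Proof of Theorem~\ref{thm:array}]
By compactness, it suffices to identify an arbitrary physical overlap
law. By Theorem~\ref{thm:gg}, Lemma~\ref{lem:um}, and \ref{P:cascade},
both $S$ and $\mathcal U$ are exchangeable and ultrametric, and both
satisfy \eqref{eq:gg} conditionally on their own entries. We check that
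these properties determine the law.

Condition on $(S_{ij})_{i<j\le n}$. The new row $(S_{i,n+1})_{i\le n}$
lies in the set of rows that extend the array ultrametrically. On this
set, let $E_{i,q}$ be the event $\{S_{i,n+1}>q\}$. For $q\le q'$, the
intersection $E_{i,q}\cap E_{j,q'}$ equals $E_{j,q'}$ if $i=j$ or
$S_{ij}>q$, and it is empty otherwise. These events, with the empty set,
thus form a generating $\pi$-system. Their probabilities are given by
\eqref{eq:gg} and exchangeability. Induction on $n$ shows that $S$ has law
$\mathcal L_\mu$.

If $h\ne0$, then $R=S$. Suppose that $h=0$. By ultrametricity, declaring
$i$ and $j$ equivalent when $i=j$ or $S_{ij}>0$ defines an equivalence
relation. Let $i^*$ be the least label equivalent to $i$, and put
$t_i=\sgn R_{i^*i}$, with $R_{ii}=1$. The sign assertion of
Lemma~\ref{lem:um} gives $R_{ij}=t_it_jS_{ij}$. Let $(s_i)$ be independent
fair signs, independent of $R$. Then $R$ has the same law as
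$(s_is_jR_{ij})$, and the products $s_it_i$ are independent fair signs,
independent of $R$. Hence $R$ has the law of $\cR^{\mu,0}$.

Let $G$ be a directing measure, with samples $v^1,v^2,\ldots$. If its
support contained a point of squared norm greater than $Q$, two samples
near that point would have overlap greater than $Q$. Since $S_{12}\le Q$
almost surely, $G$ is almost surely supported on $\{\|v\|^2\le Q\}$. For
$q<Q$, \eqref{eq:gg} gives
\[
 \Prob(S_{12},\ldots,S_{1,n+1}\le q)
 =\prod_{j=1}^n\Bigl(1-\frac{\mu((q,1])}j\Bigr)\longrightarrow0.
\]
Thus $Q=\sup_{j\ge2}S_{1j}\le\|v^1\|\sqrt Q$ almost surely. Together with
$\|v^1\|^2\le Q$, this gives $\|v^1\|^2=Q$.
\end{proof}

\subsection{The quenched law}

\begin{proof}[Proof of Theorem~\ref{thm:quenched}]
Let $f_1,\ldots,f_k$ be continuous functions on $\Omega$, each depending
on finitely many entries. Evaluating them on disjoint groups of replicas
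writes $\E\prod_j\mathscr Q_N(f_j)$ as the $\mathcal L_N$-expectation of a
continuous function. By Theorem~\ref{thm:array}, it converges to
$\E\prod_j\mathscr Q^{\rm RPC}(f_j)$. The Stone--Weierstrass theorem on
the compact space of probability measures on $\Omega$ gives convergence
in distribution.

Put $M=\int\psi\,d\mu$ and $V=\Var_\mu(\psi)$. Applying \eqref{eq:gg} with
$n=2$ and then with $n=3$ gives
\[
 \E\psi(S_{12})\psi(S_{13})=M^2+\frac V2,\qquad
 \E\psi(S_{12})\psi(S_{34})=M^2+\frac V3.
\]
We have
$\E\langle\psi(S_{12})\rangle^2=\E\langle\psi(S_{12})\psi(S_{34})\rangle$,
and $\psi$ is continuous almost everywhere for the limiting marginal
$\mu$. So Theorem~\ref{thm:array} gives \eqref{eq:third}.

If $\mu$ is a point mass, \eqref{eq:third} shows that
$P_N(\psi)\to\mu(\psi)$ in probability for every continuous $\psi$.
Otherwise, the variance of the bounded variable $\langle S_{12}\rangle$
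has a positive limit, so $P_N$ has no deterministic limit in probability.
\end{proof}

\end{document}
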